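\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\textbf{Local Index Theorem for Singular Networks of Domain Walls}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the local index theorem, in all even dimensions, for Dirac operators whose gauge and Levi-Civita connections jump across an arbitrary subanalytic network of domain walls. Junctions, cusps and tangencies are allowed. The heat kernel supertrace converges without subtractions to a finite local measure, which is the chiral anomaly of the network. It follows that the $\eta$-invariant exists for such fields and that the Atiyah-Patodi-Singer theorem holds when the network runs into the boundary. In four dimensions we compute the gauge anomaly explicitly. In six dimensions the anomaly depends on the angles at a junction, and three $C^\infty$ walls with a contact of infinite order can make it diverge.
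\end{abstract}

\section{Introduction}\label{sec:intro}
The local index theorem \cite{ABP,Getzler,BGV} says that the supertrace of the heat kernel of a Dirac operator has a limit at small times, and that this limit is the Pontryagin density. In physics this is the statement that the chiral anomaly is finite and local. It supplies the bulk term of the Atiyah-Patodi-Singer (APS) formula \cite{APS}, whose boundary term, the $\eta$-invariant, is the parity anomaly.

Domain walls provide a setting in which these two anomalies are related without non-local boundary conditions, a relation known as anomaly inflow, see \cite{WY}. Walls in the mass term were studied in \cite{Fukaya,Aoki}. A junction of such walls was used in \cite{FOYY} to realize the descent equations.

Walls on which the connection jumps were considered in four dimensions by Vassilevich \cite{Vas}, who used explicit heat kernel coefficients for transmission problems, see \cite{GKV}. Ivanov and Vassilevich \cite{IV} obtained an index formula in all even dimensions, and Ivanov \cite{Iv} allowed the Riemannian connection to jump as well. These works treat a smooth closed wall, and in higher dimensions they determine only the integrated anomaly. The integrated anomaly is a homotopy invariant and is insensitive to regularity, see e.g.\ \cite{CHS}. The anomaly density is more delicate. In dimension $2m$ it is a polynomial of degree $m$ in a curvature which contains $\delta$-functions. To our knowledge its existence was not known beyond four dimensions even for one wall, and for walls with general singularities no heat kernel expansion is available.

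Here we prove that the anomaly exists for all bounded connections and Lipschitz metrics whose singularities are tame. This includes every piecewise analytic network, however singular. We do not construct a heat kernel expansion. We show instead that all potentially divergent terms of the supertrace assemble into Jacobian determinants of translated copies of the fields. The integral of the absolute value of a Jacobian counts solutions of a system of equations, and for tame fields this number is uniformly bounded. An example shows that the theorem fails for $C^\infty$ walls when the number is unbounded.

Two known ideas enter the proof. Our counting of $\gamma$-matrices is modelled on that of Getzler \cite{Getzler}. Bounding curvature integrals by uniform finiteness is standard in the integral geometry of tame sets \cite{Fu,YC}. Characteristic currents of a different class of singular connections were constructed by Chern-Weil methods in \cite{HL}.

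The plan is as follows. Section \ref{sec:def} contains the definitions and the theorems. The main theorem is proved in sections \ref{sec:jac}--\ref{sec:lift}. Section \ref{sec:aps} deals with boundaries, and section \ref{sec:low} with dimensions four and six. Open questions are listed in section \ref{sec:disc}.

\section{Definitions and statement of the results}\label{sec:def}
A function on a cube in $\RR^n$ will be called \emph{tame} if it coincides almost everywhere with $\Phi\circ u$, where $\Phi\in C^\infty(\RR^K)$ and the graph of $u$ is a bounded subanalytic subset of $\RR^{n+K}$. The map $u$ need not be continuous. Smooth functions of the coordinates and of tame functions are tame.

Let $\MM$ be a closed spin manifold of dimension $n$ and $E$ a hermitian bundle over $\MM$. Let $g$ be a Lipschitz Riemannian metric and $A$ a unitary connection on $E$ with bounded coefficients. We say that the geometry $(g,A)$ is \emph{tame} if every point has a smooth chart and a smooth unitary frame of $E$ in which all components of $g_{\mu\nu}$, $\partial_\lambda g_{\mu\nu}$ and $A_\mu$ are tame. The complement $\Sigma$ of the largest open set where $g$ and $A$ are smooth is the \emph{network of walls}.

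If $\MM$ is real analytic, one may take any finite subanalytic partition of $\MM$ and prescribe on each piece the restrictions of smooth fields, keeping $g$ continuous. Any bounded subanalytic connection and any subanalytic Lipschitz metric are also allowed.

Another example, which needs no analytic structure, is a \emph{regular network}. Here $g$ is continuous and $\MM$ is a finite disjoint union of submanifolds, the strata. Each point of a $k$-dimensional stratum has a chart in which the stratum is $\RR^k\times\{0\}$ and the fields are restrictions of smooth fields to sets $\RR^k\times\Omega_i$. The $\Omega_i$ form a finite subanalytic partition of a cube in $\RR^{n-k}$. The configurations of \cite{Vas,IV,Iv} are of this type.

We identify the spinor bundle of $g$ with that of a smooth metric as in \cite{BG}. In an orthonormal frame $e_\alpha$ the Dirac operator reads
\begin{equation}
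\Dir=\ii\gamma^\alpha e_\alpha^\mu(\partial_\mu+\omega_\mu+A_\mu),\qquad
\omega_\mu=\tfrac14\, g(e_\alpha,\nabla_\mu e_\beta)\gamma^\alpha\gamma^\beta ,
\end{equation}
with hermitian matrices obeying $\gamma^\alpha\gamma^\beta+\gamma^\beta\gamma^\alpha=2\delta^{\alpha\beta}$. Its leading coefficients are Lipschitz and the others are bounded. Hence it is self-adjoint on the Sobolev space $H^1$ and has a compact resolvent. On a smooth wall this domain imposes continuity of the spinors, which is the matching condition of \cite{IV}.

Let $n=2m$ and let $\gamma_*$ be the chirality matrix. The regularized anomaly is the measure $P_t$ defined by
\begin{equation}
P_t(f)=\Tr\bigl(\gamma_* f e^{-t\Dir^2}\bigr),\qquad f\in C(\MM).\label{Pt}
\end{equation}
Its total mass is $\mathrm{Index}(\Dir)$ for every $t>0$. We choose the sign of $\gamma_*$ so that for smooth fields $P_t$ tends to the $n$-form part of $\widehat{\mathrm A}(\mathcal R)\wedge\mathrm{ch}(F)$, with $\mathrm{ch}(F)=\tr e^{\ii F/2\pi}$. Our main result is

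\begin{theorem}\label{mainT}
Let $(g,A)$ be tame and $n=2m$. The total variations of $P_t$, $0<t\le1$, are bounded, and as $t\to0$ the measures $P_t$ converge weakly to a finite measure $P$. Moreover:\\
(a) The restriction of $P$ to an open set depends only on the geometry in this set. Outside $\Sigma$ it is the Pontryagin density, so that
\begin{equation}
\mathrm{Index}(\Dir)=\int_{\MM\backslash\Sigma}\widehat{\mathrm A}(\mathcal R)\wedge\mathrm{ch}(F)+P(\Sigma).\label{ind}
\end{equation}
(b) For all balls of radius $\rho$ one has $|P|(B_\rho)\le C\rho^{m}$. In particular, junctions of codimension greater than $m$ carry no anomaly.\\
(c) For a regular network, $P$ is a sum of integrable densities on the strata of codimensions $0,1,\dots,m$.
\end{theorem}

\begin{remark}
If $\Sigma$ is a smooth wall, comparison of (\ref{ind}) with \cite{IV,Iv} shows that the surface term of those papers is the total mass of the local anomaly on the wall.
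\end{remark}

Next, let $\DD$ be the Dirac operator on a closed odd-dimensional manifold $Y$. With the sum taken over its non-zero eigenvalues, put
\begin{equation}
\eta_t(\DD)=\sum_{\lambda\ne0}\sign(\lambda)\erfc(\sqrt t\,|\lambda|).
\end{equation}

\begin{theorem}\label{apsT}
For every tame geometry on $Y$ the limit $\eta(\DD)=\lim_{t\to0}\eta_t(\DD)$ exists. The function $\sum_{\lambda\neq 0}\sign(\lambda)|\lambda|^{-z}$ extends holomorphically to $\mathrm{Re}\,z>0$ and tends to $\eta(\DD)$ as $z\to+0$. If $X$ is a compact spin manifold with boundary $Y$, and the geometry of $X$ is tame and is a product near $Y$, then
\begin{equation}
\mathrm{Index}_{\mathrm{APS}}(\Dir)=P(X)-\tfrac12\bigl(\eta(\DD)+\dim\ker\DD\bigr).\label{aps}
\end{equation}
\end{theorem}

Tame functions have bounded variation, see (\ref{morrey}) below, so $\mathrm dA$ is a measure. Let $\bar A$ denote the approximate limit of $A$ where it exists, and the mean $\frac12(A^++A^-)$ on the jump set.

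\begin{theorem}\label{fourT}
Let $n=4$, let $g$ be smooth and $A$ tame. Then in a chart in which $A$ is tame
\begin{equation}
P=\mathrm{rk}(E)\,\widehat{\mathrm A}(\mathcal R)_{[4]}-\frac1{8\pi^2}\,\mathrm d\tr\Bigl(\bar A\wedge\mathrm dA+\tfrac23A\wedge A\wedge A\Bigr).\label{four}
\end{equation}
\end{theorem}

By the Stokes theorem, (\ref{four}) gives the relative Chern-Simons form on a smooth wall. On a surface where domains with potentials $A_1,\dots,A_k$ meet in cyclic order it gives $(8\pi^2)^{-1}\sum_i\tr(A_i\wedge A_{i+1})$, up to orientation. These forms do not involve the metric. The last theorem shows that there is no such formula in six dimensions, and that analytic walls cannot be replaced by smooth ones in Theorem \ref{mainT}.

\begin{theorem}\label{sixT}
Let $E$ be the trivial line bundle over the six-torus.\\
(a) There are a connection with a regular network of walls and two flat metrics for which the measures $P$ are different.\\
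(b) For a flat metric there is a connection $A=\chi_1B_1+\chi_2B_2+\chi_3B_3$, where $B_a$ are smooth forms and $\chi_a$ are step functions across $C^\infty$ hypersurfaces, such that $P_t(f)$ is unbounded as $t\to0$ for some smooth $f$.
\end{theorem}

We prove Theorem \ref{mainT} in three steps. We first bound Jacobians of tame functions. We then express $P_t$ for smoothed fields through such Jacobians, uniformly in the smoothing. Finally we remove the smoothing.

\section{Jacobians of tame functions}\label{sec:jac}
In this section a tame function on $\RR^n$ means $\Phi\circ u$, where $\Phi$ is smooth and $u$ is bounded and globally subanalytic. Globally subanalytic sets form an o-minimal structure \cite{DM}, and we call them definable. In particular, a set obtained from them by a first order formula is definable. We use three standard facts \cite[Chs.\ 3, 4]{vdD}.
\begin{itemize}
\item A definable function is continuous outside a set of lower dimension.
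\item The finite members of a definable family of sets have bounded cardinality.
\item For a definable map $\RR^k\to\RR^k$, the points with infinite preimage form a set of dimension less than $k$.
\end{itemize}
We write $v^\delta=v*\varphi_\delta$, where $\varphi_\delta\ge0$ is a standard mollifier.

\begin{lemma}\label{lJ}
Let $v_1,\dots,v_k$ be tame on $\RR^n$. There is a constant $C$ such that for all $\delta_a>0$ and all polynomial maps $Z_a:\RR^k\to\RR^n$ of degree at most two
\begin{equation}
\int_{\RR^k}\bigl|\mathrm d(v_1^{\delta_1}\circ Z_1)\wedge\dots\wedge\mathrm d(v_k^{\delta_k}\circ Z_k)\bigr|\le C.\label{jac}
\end{equation}
\end{lemma}

\begin{proof}
Write $v_a=\Phi_a\circ u$. For each component of $u$ put
\[
u_{b,\tau}(x)=\inf_z\bigl(u_b(z)+|x-z|/\tau\bigr).
\]
These functions are Lipschitz in $x$, definable in $(x,\tau)$, and bounded by $\sup|u|$. They converge to $u_b$ almost everywhere as $\tau\to0$.

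Consider the maps $(u_{b_1,\tau}\circ Z_1,\dots,u_{b_k,\tau}\circ Z_k):\RR^k\to\RR^k$. They form a definable family, whose parameters are $\tau$ and the coefficients of the $Z_a$. So there is a number $N$, independent of the parameters, such that almost every point has at most $N$ preimages. By the area formula, the absolute value of the Jacobian has integral at most $N(2\sup|u|)^k$. The chain rule gives (\ref{jac}) with $v_{a,\tau}=\Phi_a\circ u_\tau$ in place of $v_a^{\delta_a}$.

A convolution with $\varphi_\delta$ is an average of translations of $Z_a$, and the form in (\ref{jac}) is multilinear. Hence the same bound holds for $v_{a,\tau}*\varphi_{\delta_a}$. These functions tend to $v_a^{\delta_a}$ locally in $C^1$ as $\tau\to0$, and the Fatou lemma completes the proof.
\end{proof}

Let $Q$ be a coordinate cube of side $\rho$ and $I$ a set of $j$ coordinates. By the Fubini theorem, uniformly in $\delta$ and in the vectors $z_a$,
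\begin{equation}
\int_Q\left|\frac{\partial\bigl(v_1^\delta(x+z_1),\dots,v_j^\delta(x+z_j)\bigr)}{\partial x^I}\right|dx\le C\rho^{n-j}.\label{minor}
\end{equation}
In particular,
\begin{equation}
\int_Q|\nabla v^\delta|\,dx\le C\rho^{n-1}.\label{morrey}
\end{equation}
Convergence will come from Lemma \ref{lJ} in one more dimension.

\begin{lemma}\label{lBV}
Let $v_1,\dots,v_l$ be tame on $\RR^n$, let $\phi\in C_c^\infty(\RR^K)$, and let $I$ be a set of $k\le l$ coordinates on $\RR^K$. Put $\mathsf v_a=v_a^\delta\circ Z_a$, where $Z_a(X,\ep)$ are polynomial maps $\RR^K\times\RR\to\RR^n$ of degree at most two. Then the function
\[
\ep\mapsto\int_{\RR^K}\phi\;\mathsf v_{k+1}\cdots\mathsf v_l\,\frac{\partial(\mathsf v_1,\dots,\mathsf v_k)}{\partial X^I}\,dX
\]
and its total variation on $[0,1]$ are bounded independently of $\delta$ and of the $Z_a$.
\end{lemma}

\begin{proof}
Up to a sign, the function is the integral over $\RR^K\times\{\ep\}$ of
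\[
\alpha=\phi\,\mathsf v_{k+1}\cdots\mathsf v_l\,\mathrm d\mathsf v_1\wedge\dots\wedge\mathrm d\mathsf v_k\wedge\mathrm dX^{I^c}.
\]
By the Stokes theorem its variation is at most $\int_{\RR^K\times[0,1]}|\mathrm d\alpha|$. Each term of $\alpha$ and of $\mathrm d\alpha$ is a bounded function with bounded support times a Jacobian minor of the $\mathsf v_a$ in the variables $(X,\ep)$. Lemma \ref{lJ} and the Fubini theorem bound the integrals.
\end{proof}

\section{The case of smoothed fields}\label{sec:smooth}
Let $(g,A)$ be a tame geometry on $\RR^n$, with $g$ Euclidean and $A=0$ outside a compact set. In this section we consider the smooth fields $(g^\delta,A^\delta)$ and omit the superscript. The collection of real components $v_a$ of $g$, $\partial g$ and $A$ is denoted by $v$. We put $\ep=\sqrt t\le1$. All constants are independent of $\delta$, of $\ep$ and of the base point $x$.

\subsection{Vertices}
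Fix $x$ and write a general point as $z=x+\ep y$. For a covector $\xi$ let $\gamma(\xi)=\gamma^\alpha e_\alpha^\mu(x)\xi_\mu$, where $e(x)=g(x)^{-1/2}$. Put
\[
\Delta(y)=\ep^{-1}\bigl(g(x+\ep y)-g(x)\bigr).
\]
A \emph{regular coefficient} is a scalar function $h=H(\ep,y,v(x),v(z),\Delta(y))$ with $|h|\le C(1+|y|)^C$, where $H$ is continuous up to $\ep=0$ and does not depend on $\delta$. We need covectors of two kinds:
\begin{equation}
\xi=(\mathrm dv_a)(z)\quad\mbox{(first kind)},\qquad
\xi=\frac{(\mathrm dg_{\mu\nu})(z)-(\mathrm dg_{\mu\nu})(x)}{\ep}\quad\mbox{(second kind)}.
\end{equation}
For the second kind, the components of $\ep\xi$ are regular coefficients.

A \emph{vertex of weight} $d$ is an operator
\begin{equation}
\ep^d\,h\;U_0\,\gamma(\ep\xi_1)\,U_1\cdots\gamma(\ep\xi_p)\,U_p\;\mathcal X,\qquad d\ge\max(p,1).\label{vertex}
\end{equation}
Here $h$ is a regular coefficient. Each $U_i$ is a product of matrices $\gamma^\alpha$ and of a constant matrix acting on $E$, and together the $U_i$ contain at most $d$ of the $\gamma^\alpha$. We allow three types:
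\begin{enumerate}
\item all $\xi_i$ are of the second kind, and $\mathcal X=1$ or $\mathcal X=\partial/\partial y^\mu$;
\item $p=1$, $\xi_1$ is of the first kind, and $\mathcal X=1$;
\item $p=0$, and $\mathcal X$ is the multiplication by $\ep(\partial_\mu v_a)(z)$.
\end{enumerate}

\begin{lemma}\label{lV}
In a suitable frame depending on $x$ one has $\ep^2\Dir^2=L+V$, where $L=-g^{\mu\nu}(z)\partial_{y^\mu}\partial_{y^\nu}$ and $V$ is a finite sum of vertices. Also,
\begin{equation}
V=\ep\,(b^\mu\partial_{y^\mu}+b_0),\qquad |b^\mu|\le C,\quad |b_0|\le Cq,\qquad q(y):=1+\ep|\nabla v|(z).\label{Vsize}
\end{equation}
\end{lemma}

\begin{proof}
Start with the frame $e(z)=e(x)\,[e(x)g(z)e(x)]^{-1/2}$. Its spin connection is linear in $\partial g(z)$, with coefficients that are smooth functions of $g(x)$ and $g(z)$. Take linear coordinates in which $g(x)=1$, and set $g(z)=1$ in these coefficients. Then $\partial_\mu e=-\frac12\partial_\mu g$ and
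$g(e_\alpha,\nabla_\mu e_\beta)=\frac12(\partial_\beta g_{\alpha\mu}-\partial_\alpha g_{\beta\mu})$. Thus, with $g(z)$ replaced by $g(x)$ in the coefficients, $\omega_\mu(z)$ becomes
\[
\omega^0_\mu(z)=-\tfrac18\bigl[\gamma(\mathrm dg_{\nu\mu}(z)),\gamma(\mathrm dx^\nu)\bigr].
\]
Now rotate the frame by $\exp(-\omega_\mu(x)(z-x)^\mu)\in\mathrm{Spin}(n)$. This rotation has bounded derivatives, and it subtracts $\omega(x)=\omega^0(x)$ at $z=x$. By the Hadamard lemma the new connection is
\begin{equation}
\omega_\mu(z)=\omega^0_\mu(z)-\omega^0_\mu(x)+r_\mu,\qquad r=(z-x)\cdot H_1+(g(z)-g(x))\cdot H_2 .\label{omega}
\end{equation}
Here $H_1$ and $H_2$ are quadratic in the $\gamma^\alpha$. They are smooth functions of $z-x$, $v(x)$ and $v(z)$, bounded together with their derivatives. The new frame differs from $e(x)$ by $\ep$ times regular coefficients.

Put $\Omega=\omega+A$ and $\Gamma^\lambda=g^{\mu\nu}\Gamma_{\mu\nu}^\lambda$. The Lichnerowicz formula gives
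\begin{multline*}
V=\ep(\Gamma^\lambda-2\Omega^\lambda)\partial_{y^\lambda}
+\ep^2\bigl(\Gamma^\lambda\Omega_\lambda-g^{\mu\nu}\Omega_\mu\Omega_\nu-g^{\mu\nu}(\partial_\mu\Omega_\nu)\\
+\tfrac14\mathrm{scal}-\tfrac12\gamma^\alpha\gamma^\beta e_\alpha^\mu e_\beta^\nu F_{\mu\nu}\bigr),
\end{multline*}
where $\partial_\mu=\partial/\partial z^\mu$. This implies (\ref{Vsize}). It remains to sort the terms.

The operators $\ep A_\mu$, $\ep\Gamma^\lambda$ and $\ep(\omega_\mu^0(z)-\omega_\mu^0(x))$ are sums of vertices of type 1 and weight one. The operator $\ep r_\mu$ is a sum of vertices of type 1 and weight two. This accounts for all terms with undifferentiated $\Omega$.

The term $\ep^2\partial\omega^0$ is of type 2. The term $\ep^2\partial r$ is $\ep^2$ times a quadratic expression in the $\gamma^\alpha$, whose coefficients are regular or are regular multiples of $\ep\,\partial v(z)$. So it consists of vertices of types 1 and 3. The terms $\ep^2g^{\mu\nu}\partial_\mu A_\nu$ and $\ep^2\mathrm{scal}$ also consist of vertices of types 1 and 3.

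In the last term the commutator $[A_\mu,A_\nu]$ gives type 1. The part containing $\partial A$ gives type 2 when $e(z)$ is replaced by $e(x)$, and the error of this replacement is of type 3 and weight two.
\end{proof}

\begin{lemma}\label{lC}
Suppose that $U_0,\dots,U_p$ together contain at most $d$ of the $\gamma^\alpha$, and let $j=\max(n-d,0)$. Then $\tr\bigl(\gamma_*U_0\gamma(\xi_1)U_1\cdots\gamma(\xi_p)U_p\bigr)$ vanishes if $j>p$. Otherwise it is a linear combination of terms, each of which is a $j\times j$ minor formed by $j$ of the $\xi_i$, multiplied by one component of each remaining $\xi_i$.
\end{lemma}

\begin{proof}
By the Wick formula, the trace of $\gamma_*$ with a Clifford product of covectors is a sum over partial pairings which leave $n$ covectors unpaired. Each term is the determinant of the unpaired covectors times the scalar products of the pairs. At most $d$ unpaired covectors come from the $U_i$, so at least $j$ of them are among the $\xi_i$. Apply the Laplace expansion along $j$ such columns.
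\end{proof}

\subsection{The perturbation series}
Let $G_s(y)=(\pi as)^{-n/2}e^{-|y|^2/as}$, where $a$ is a large constant that we may increase finitely many times. Let $p_s(y,y')$ be the kernel of $e^{-sL}$, and $p^0_s$ the kernel with the coefficients frozen at $y'$. The Levi parametrix construction for scalar operators with bounded H\"older coefficients \cite[Chs.\ 1, 9]{Friedman} gives, after rescaling,
\begin{equation}
|\partial_y^kp_s|\le Cs^{-k/2}G_s(y-y'),\qquad
|\partial_y^k(p_s-p_s^0)|\le C\ep^{1/2}s^{-k/2}G_s(y-y')\label{gauss}
\end{equation}
for $k=0,1$ and $s\le1$. Covering $\RR^n$ by cubes of side $\sqrt s$ and using (\ref{morrey}), we also get
\begin{equation}
\sup_{y'}\int G_s(y-y')q(y)\,dy\le Cs^{-1/2},\qquad s\le2.\label{kato}
\end{equation}

\begin{lemma}\label{lG}
Let $s_0,\dots,s_k>0$, $\sigma=\sum s_i\le1$ and $S\subset\{1,\dots,k\}$. Then
\[
\int\prod_{i=0}^kG_{s_i}(y_i-y_{i+1})\prod_{i\in S}q(y_i)\,dy_1\cdots dy_k
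\le C^{k+1}G_{2\sigma}(y_0-y_{k+1})\prod_{i\in S\cup\{0\}}s_i^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $G_s(y)=2^{n/2}G_{2s}(y)e^{-|y|^2/2as}$. By the Cauchy-Schwarz inequality the product of the exponential factors is at most $e^{-|y_0-y_{k+1}|^2/2a\sigma}$. Choose $l$ with $s_l\ge\sigma/(k+1)$ and replace $G_{2s_l}$ by its supremum. This produces $C^{k+1}G_{2\sigma}(y_0-y_{k+1})$ and leaves two open chains.

Integrate each chain starting from its free end, using the semigroup property and (\ref{kato}). An index $i\in S$ with $i>l$ costs at most $Cs_i^{-1/2}$. An index $i\in S$ with $i\le l$ costs $C(s_{i'}+\dots+s_{i-1})^{-1/2}\le Cs_{i'}^{-1/2}$, where $i'$ is the preceding element of $S\cup\{0\}$. No $s_i$ is used twice.
\end{proof}

By the Duhamel formula, the density of $P_t$ with respect to $dx$ is
\begin{equation}
\ep^{-n}\sum_{N\ge0}(-1)^N\int_{s_0+\dots+s_N=1}\tr\Bigl[\gamma_*\bigl(e^{-s_0L}Ve^{-s_1L}\cdots Ve^{-s_NL}\bigr)(0,0)\Bigr]ds.\label{dyson}
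\end{equation}
Call the positions of the $N$ insertions $y_1,\dots,y_N$, and put $y_0=y_{N+1}=0$. A derivative at $y_i$ acts on $p_{s_i}(y_i,y_{i+1})$. By (\ref{Vsize}), (\ref{gauss}) and Lemma \ref{lG}, the $N$-th integral is at most
\[
C^{N+1}\ep^N\int\prod_i s_i^{-1/2}\,ds=C^{N+1}\ep^N\,\frac{\pi^{(N+1)/2}}{\Gamma((N+1)/2)}.
\]
So the series converges, and the terms with $N>n$ contribute $O(\ep)$ to (\ref{dyson}). This estimate uses tameness only through (\ref{morrey}) for $\rho\le 1$.

In the remaining terms we expand $V$ in vertices and apply Lemma \ref{lC}. Suppose that a product of vertices has total weight $d$ and contains $p\le d$ covectors. Taking the factors $\ep$ out of the minor leaves the power $\ep^{d+j-n}$, and this exponent is non-negative. Since $j\le p\le d$ and $j=\max(n-d,0)$, we also have
\begin{equation}
j\le m.\label{jm}
\end{equation}

Covectors of the second kind that are not in the minor are absorbed in the regular coefficient. Those in the minor will be written as averages of translates of $\mathrm dv$. Let $\zeta$ be a random vector with a smooth density supported in the unit ball. Integration along the broken line from $0$ to $y+\zeta$ to $y$ gives
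\begin{align}
\Delta(y)&=\mathbb E\int_0^1\Bigl[(y+\zeta)^\lambda\,\partial_\lambda g\bigl(x+\ep\theta(y+\zeta)\bigr)-\zeta^\lambda\,\partial_\lambda g\bigl(x+\ep(y+\theta\zeta)\bigr)\Bigr]d\theta\nonumber\\
&=\int_0^1d\theta\int dw\;\kappa^\lambda(\theta,y,w)\,\partial_\lambda g(x+\ep w).\label{kappa}
\end{align}
The kernel $\kappa$ is smooth for $\theta>0$, vanishes for $|w|>|y|+1$, and satisfies
\begin{equation}
\int|\kappa|\,dw\le C(1+|y|),\qquad |\kappa|\le C\theta^{-n}e^{2|y|-|w|}.\label{kappab}
\end{equation}
A covector of the second kind is the $x$-differential of a component of (\ref{kappa}).

We conclude that $P_t(f)$ equals $O(\ep)\|f\|_{L^1}$ plus a finite sum of terms
\begin{equation}
T(\ep)=\int ds\,d\theta\int dx\,dy\,dw\;f(x)\,W\,J,\label{T}
\end{equation}
where $y=(y_1,\dots,y_N)$ and
\begin{align}
J&=\frac{\partial\bigl(v_{a_1}(x+\ep w_1),\dots,v_{a_j}(x+\ep w_j)\bigr)}{\partial x^I}\,
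\prod_{i\in S}\frac{\partial\, v_{b_i}(x+\ep y_i)}{\partial y_i^{\mu_i}},\label{J}\\
W&=\ep^{d+j-n}\,h\,\prod_l\kappa(\theta_l,y_{i_l},w_l)\prod_{i=0}^N\partial^{k_i}p_{s_i}(y_i,y_{i+1}).\label{W}
\end{align}
The notation is as follows.
\begin{itemize}
\item The $l$-th covector of the minor belongs to the vertex $i_l$. If it is of the first kind, then $w_l$ stands for $y_{i_l}$, and there is neither a factor $\kappa$ nor an integration over $(\theta_l,w_l)$.
\item The set $S$ consists of the vertices of type 3 and of those vertices of type 2 whose covector is not in the minor. It contains none of the $i_l$.
\item One has $k_i=1$ if the $i$-th vertex contains $\partial/\partial y^\mu$, and $k_i=0$ otherwise. Thus $k_0=0$, and $k_i=0$ at all vertices of types 2 and 3.
\item The function $h$ is a product of regular coefficients.
\end{itemize}

\begin{lemma}\label{lB}
For a bounded set $Q\subset\RR^n$, let $K(Q)$ be the supremum over $w_1,\dots,w_j$ of the $L^1(Q)$ norm of the minor in (\ref{J}). Then
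\begin{equation}
\int_Qdx\int dy\,dw\,(1+|y|)\,|WJ|\le C\,K(Q)\prod_l\theta_l^{-1/2}\prod_{i=0}^Ns_i^{-1+1/(4n)}.\label{bound}
\end{equation}
The right hand side is integrable in $(s,\theta)$.
\end{lemma}

\begin{proof}
Since $|y|\le C\sum|y_i-y_{i+1}|$ and $s_i\le1$, any factor $e^{C|y|}$ can be absorbed in the Gaussians by increasing $a$. Hence
\[
(1+|y|)|W|\le Ce^{-n|y|}\prod_l|\kappa(\theta_l,y_{i_l},w_l)|\prod_i s_i^{-k_i/2}G_{s_i}(y_i-y_{i+1}).
\]
The factors of $J$ with $i\in S$ are at most $q(y_i)$. We estimate the integral in two ways.

First, fix $x$, $w$ and all the points $y_{i_l}$. These points cut the chain into segments. Integrate over the other $y_i$ by applying Lemma \ref{lG} to each segment. After that only the minor depends on $x$, and its integral is at most $K(Q)$. Integrate next over $w$, by the first inequality in (\ref{kappab}), and then over the $y_{i_l}$, by the semigroup property. Each factor $s_i^{-1/2}$ occurs at most twice. The result is at most $CK(Q)\prod s_i^{-1}$.

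Second, use the other inequality in (\ref{kappab}). It separates $w_l$ from $y_{i_l}$ for covectors of the second kind, and its factors $e^{2|y|}$ are cancelled by $e^{-n|y|}$ because of (\ref{jm}). Repeat the argument, now fixing only those $y_{i_l}$ that belong to covectors of the first kind. At these vertices and at the vertices in $S$ one has $k_i=0$. So each factor $s_i^{-1/2}$ occurs at most once, and the result is at most $CK(Q)\prod\theta_l^{-n}\prod s_i^{-1/2}$.

The geometric mean of the two bounds, with weights $1-\frac1{2n}$ and $\frac1{2n}$, is (\ref{bound}).
\end{proof}

By (\ref{minor}), (\ref{jm}) and Lemma \ref{lB}, for every cube $Q$ of side $\rho\le1$,
\begin{equation}
|P_t|(Q)\le C\rho^m\qquad\mbox{for all } t\le1 \mbox{ and all }\delta.\label{unif}
\end{equation}

\section{Lifting the assumption of smoothness}\label{sec:lift}
The next lemma does not use tameness. It applies to Lipschitz metrics and bounded connections on a closed manifold. It also applies on $\RR^n$ if $g$, $g^{-1}$, $\partial g$ and $A$ are bounded and $f$ has compact support.

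\begin{lemma}\label{lL}
(i) Suppose that two geometries coincide near a compact set. Then their values of $P_t(f)$ differ by $O(t^\infty)\sup|f|$ for $f$ supported in this set.\\
(ii) On $\RR^n$, suppose that (\ref{morrey}) holds for unit cubes. Then the anomaly $P_t^\delta(f)$ of the smoothed fields tends to $P_t(f)$ as $\delta\to0$ with $t$ fixed.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff function and $R=(\Dir+\ii)^{-1}$. The operator $\chi R$ maps $L^2$ to $H^1$ spinors with a fixed compact support, so it belongs to the Schatten class $\mathfrak S_{n+1}$. If $\chi'=1$ on the support of $\chi$, then
\[
\chi R^k=\chi'R\,\bigl(\chi R^{k-1}+[\Dir,\chi]\,\chi' R^{k}\bigr).
\]
By induction $\chi R^k\in\mathfrak S_{(n+1)/k}$, with bounds that depend on the fields only through their uniform bounds.

For (i) we use finite propagation speed, as in \cite{CGT}. Split $e^{-t\lambda^2}=\alpha_t(\lambda)+\beta_t(\lambda)$, where the Fourier transform of $\alpha_t$ is supported in a small fixed interval and $|\beta_t(\lambda)|\le C_kt^k(1+|\lambda|)^{-k}$ for all $k$. The operator $f\alpha_t(\Dir)$ is the same for both geometries. The operator $f\beta_t(\Dir)$ has trace norm $O(t^\infty)\sup|f|$.

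For (ii), conjugate by $(\det g)^{1/4}$ so that all operators act in the same Hilbert space. The leading coefficients converge uniformly. The others are bounded and converge in $L^{n+1}$, uniformly over unit cubes. By the Sobolev inequality the operators converge in norm as maps $H^1\to L^2$. Hence their resolvents and heat operators converge in norm. After multiplication by $\chi$ the heat operators are bounded in $\mathfrak S_{1/2}$, so they converge in the trace norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
In a tame chart replace $g_{\mu\nu}$ by $\chi g_{\mu\nu}+(1-\chi)\delta_{\mu\nu}$ and $A$ by $\chi A$. By Lemma \ref{lL}(i) and a partition of unity, it suffices to treat the resulting geometry on $\RR^n$. By Lemma \ref{lL}(ii), the bound (\ref{unif}) holds for the unsmoothed fields. So the total variations are bounded, and we need to prove convergence of $P_t(f)$ only for $f\in C_c^\infty$.

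Fix $\beta>0$ and consider one term $T(\ep)$ of (\ref{T}). Restrict the integration to $s_i,\theta_l\ge r$, and insert an even smooth cutoff in $y$ which equals $1$ for $|y|\le1/r$. If $r$ is small, then by Lemma \ref{lB} this changes $T$ by at most $\beta$, for all $\ep$ and $\delta$. All integration variables now range over a compact set, and we can insert a cutoff in $w$ at no cost.

The functions in the minor in (\ref{J}) do not depend on the $y_i$ with $i\in S$. Therefore the whole of $J$ is a block triangular Jacobian determinant in the variables $x^I$ and $y_i^{\mu_i}$, $i\in S$. The arguments $x+\ep w_l$ and $x+\ep y_i$ are polynomials of degree two in $(x,y,w,\ep)$. By Lemma \ref{lJ}, the integral of $|J|$ over our compact set is bounded uniformly in $\ep$ and $\delta$. So we may replace $W$ by any uniform approximation.

By (\ref{gauss}), $W-W_0\to0$ as $\ep\to0$, uniformly on this set and in $\delta$. Here $W_0$ is obtained by setting $\ep=0$ wherever it occurs explicitly and by replacing $p_s$ with the Gaussian kernel of the constant metric $g(x)$. It is a fixed continuous function of
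\[
s,\quad\theta,\quad y,\quad w,\quad v(x),\quad v(x+\ep y_i),\quad
\Delta(y_i)=\int_0^1y_i^\lambda\,\partial_\lambda g(x+\tau\ep y_i)\,d\tau ,
\]
and these quantities stay in a fixed compact set. Approximate $W_0$ by a polynomial in them. We obtain a function $\widetilde T_\delta(\ep)$ and a number $\ep_\beta>0$ such that $|T-\widetilde T_\delta|\le2\beta$ for all $\delta$ and all $\ep\le\ep_\beta$.

The function $\widetilde T_\delta$ is a finite linear combination of averages, over the parameters $\tau$, of integrals of the type considered in Lemma \ref{lBV}. So it is bounded and has bounded variation in $\ep$, uniformly in $\delta$. By the Helly theorem it converges pointwise, along a sequence $\delta\to0$, to a function of bounded variation. Such a function has a limit as $\ep\to+0$.

Sum over the finitely many terms $T$ and apply Lemma \ref{lL}(ii). It follows that the oscillation of $P_t(f)$ as $t\to0$ is at most $C\beta$, with $C$ independent of $\beta$. Hence the limit $P$ exists.

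Part (a) follows from Lemma \ref{lL}(i), the classical local index theorem \cite{BGV} and the identity $P_t(1)=\mathrm{Index}(\Dir)$. Part (b) follows from (\ref{unif}).

For (c), take a chart adapted to a $k$-dimensional stratum. The derivatives of $v$ along $\RR^k$ are bounded. Expand the minor in (\ref{J}) along the corresponding columns, and apply Lemma \ref{lJ} in the remaining variables. This gives $K(Q'\times Q'')\le C\,\mathrm{vol}(Q')$ for all cubes $Q'\subset\RR^k$ and a fixed cube $Q''\subset\RR^{n-k}$. By Lemma \ref{lB} the same bound holds for $|P|(Q'\times Q'')$. Thus the restriction of $P$ to the stratum is absolutely continuous. By (b) it vanishes for $k<m$.
\end{proof}

\section{Boundaries and spectral asymmetry}\label{sec:aps}
\begin{proof}[Proof of Theorem \ref{apsT}]
We follow the cylinder argument of \cite{APS}, which needs no regularity of $\DD$ along $Y$. Let $s$ be the distance from the boundary. On the collar
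\[
\Dir=\begin{pmatrix}0&-\partial_s+\DD\\ \partial_s+\DD&0\end{pmatrix}.
\]
The APS condition requires that the modes of $\DD$ with $\lambda\ge0$ in the upper component, and those with $\lambda<0$ in the lower one, vanish at $s=0$.

On the half-cylinder this operator is an orthogonal sum of self-adjoint ordinary differential operators. Integration by parts gives $\|\Dir\psi\|^2\ge\|\partial_s\psi\|^2+\|\DD\psi\|^2$, so its domain consists of the $H^1$ spinors that obey the APS condition. Multiplication by a smooth function of $s$ preserves this domain. A partition of unity then shows that $\Dir$ is self-adjoint on the corresponding domain over $X$. For the same reason its waves propagate with unit speed in $s$. So the proof of Lemma \ref{lL}(i) applies near the boundary, with cutoffs that depend only on $s$.

On the half-cylinder the mode $\lambda$ contributes to the supertrace the density \cite[\S2]{APS}
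\[
\sign(\lambda)\,\partial_s\Bigl[\tfrac12e^{2|\lambda|s}\erfc\bigl(s/\sqrt t+|\lambda|\sqrt t\,\bigr)\Bigr],\qquad\sign(0):=1.
\]
The expression in brackets is at most $\frac12e^{-s^2/t-t\lambda^2}$. Let $f(s)$ be supported in the collar and equal to $1$ near $Y$. Integration by parts in $s$ gives
\begin{equation}
\mathrm{Index}_{\mathrm{APS}}(\Dir)=P_t(1-f)-\tfrac12\bigl(\eta_t(\DD)+\dim\ker\DD\bigr)+O(t^\infty).\label{apst}
\end{equation}
By locality and Theorem \ref{mainT} for the double of $X$, the term $P_t(1-f)$ tends to $P(1-f)$. This equals $P(X)$, because on a full cylinder $\Dir^2$ is the same for both chiralities, so that $P$ vanishes on the collar. Hence $\eta_t(\DD)$ converges and (\ref{aps}) holds.

For an arbitrary $Y$ take $X=Y\times[0,1]$. Interpolate linearly, with a smooth cutoff in $s$, between the given fields and smooth ones. This geometry is tame. Thus $\eta_t(\DD)-\eta_t(\DD_0)$ converges, where $\DD_0$ is the smooth operator. The quantity
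\[
\eta_t(\DD_0)=\frac1{\sqrt\pi}\int_t^\infty\tau^{-1/2}\Tr\bigl(\DD_0e^{-\tau\DD_0^2}\bigr)d\tau
\]
converges because the trace is $O(\tau^{1/2})$ \cite{BF}. So $\eta_t(\DD)$ converges too.

Finally, for large $\mathrm{Re}\,z$,
\[
\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-z}=\frac{z\sqrt\pi}{2\,\Gamma((z+1)/2)}\int_0^\infty t^{z/2-1}\eta_t(\DD)\,dt.
\]
The right hand side is holomorphic for $\mathrm{Re}\,z>0$ and tends to $\eta(\DD)$ as $z\to+0$.
\end{proof}

\section{Dimensions four and six}\label{sec:low}
\begin{proof}[Proof of Theorem \ref{fourT}]
We work on $\RR^4$ and smooth only $A$. Lemma \ref{lJ} allows this, since the parameters $\delta_a$ of smooth factors can be sent to zero. Let $\Dir$ correspond to the connection $\lambda A$, $0\le\lambda\le1$. The Duhamel formula and $\gamma_*\Dir=-\Dir\gamma_*$ give
\[
\partial_\lambda P_t(f)=\int_0^1\Tr\Bigl(\gamma_*\,\ep[\Dir,f]\,e^{-st\Dir^2}\,\ep(\partial_\lambda\Dir)\,e^{-(1-s)t\Dir^2}\Bigr)ds.
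\]
Both $\ep[\Dir,f]$ and $\ep\,\partial_\lambda\Dir$ act as vertices of weight one with $p=0$. So section \ref{sec:smooth} applies, with $\partial_\mu f$ in place of $f$.

A term with $N$ vertices from $V$ has weight $d\ge N+2$. For $N=0$ it vanishes by Lemma \ref{lC}. Hence $j\le1$, and $j=1$ occurs only for $N=p=1$ and $d=3$. As in section \ref{sec:lift}, we restrict the integration to a compact set and replace $W$ by $W_0$. We let $\delta\to0$, then $\ep\to0$, and then remove the restriction. There are three cases.

If $S\ne\emptyset$, then $j=0$. Integrate one of the factors $\ep\,\partial v$ over $x$ and the others over their $y_i$. By (\ref{morrey}) the term is $O(\ep)$.

If $S=\emptyset$ and $J$ contains no derivative of $A$, the integrand is bounded. By continuity of translations in $L^1$, the term tends to $\int\partial_\mu f\,\Psi^\mu(x,A(x))\,dx$. Here $\Psi$ is a polynomial in $A$ whose coefficients are smooth and are determined by $g$.

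The remaining terms contain exactly four $\gamma$-matrices. They add up to integrals of $\mathrm df(x)\wedge\tr\bigl(A(x+\ep y)\wedge\mathrm dA(x+\ep y')\bigr)$ against weights that are even in $(y,y')$. Take $x+\ep y'$ as a new variable. The measure $\mathrm dA$ is then paired with an even average of $A$ at the scale $\ep$. By the Federer-Vol'pert theorem \cite[\S3.7]{AFP}, almost every point with respect to $|\nabla A|$ is a point of approximate continuity or a jump point. At such points the normalized averages tend to $\bar A$. So the limit is $\int c(x)\,\mathrm df\wedge\tr(\bar A\wedge\mathrm dA)$, with a smooth $c$ independent of $A$.

After integration over $\lambda$, the difference between the two sides of (\ref{four}) is therefore the differential of
\[
c'(x)\tr(\bar A\wedge\mathrm dA)+\Psi'(x,A),
\]
with a smooth function $c'$ and a polynomial 3-form $\Psi'$ that are the same for all $A$. By the classical theorem this form is closed for every smooth $A$. The terms quadratic in $\partial A$ in its differential give $c'=0$. The linear terms then show that $\Psi'$ does not depend on $A$. Hence the difference vanishes for all tame $A$.
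\end{proof}

\begin{proof}[Proof of Theorem \ref{sixT}]
By Lemma \ref{lL}(i) it suffices to construct the examples on the Euclidean $\RR^6$, since they can be cut off and placed in a large torus. Take
\[
A=\ii\lambda\,\bigl(\chi_1\,\mathrm dx^4+\chi_2\,\mathrm dx^5+\chi_3\sin x^3\,\mathrm dx^6\bigr),
\]
where $\chi_a(x^1,x^2)$ are characteristic functions of plane domains bounded by Lipschitz graphs. Then (\ref{morrey}) holds for $\rho\le1$. Let $f=f_1(x^1,x^2)f_2(x^3,\dots,x^6)$ be smooth and compactly supported, with $f_1=1$ near the origin and $\int f_2\cos x^3=1$.

Up to $O(\ep)$, the series (\ref{dyson}) is a polynomial in $\lambda$ of degree at most $12$. Only the vertices coming from $F$ contain $\gamma$-matrices, two each. So the coefficient of $\lambda^3$ comes from exactly three such vertices. It equals
\begin{equation}
C_t=c\int\nu(dy)\,a(\ep y_3)\int_{\RR^2}f_1(x)\,\chi_3(x+\ep y_3)\;\mathrm d\chi_1(x+\ep y_1)\wedge\mathrm d\chi_2(x+\ep y_2).\label{cubic}
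\end{equation}
Here $c\ne0$ is a constant, $a(z)=\int f_2\cos(x^3+z^3)$, and $\nu$ is the joint law of a Brownian loop at three independent uniformly distributed times. It is a mixture of non-degenerate Gaussian measures. Formula (\ref{cubic}) is understood as the limit $\delta\to0$, which exists by Lemma \ref{lG}. For any thirteen distinct values $\lambda_k$, interpolation gives constants $c_k$, depending only on these values, such that
\begin{equation}
C_t=\sum_kc_k\,P_t(f)\big|_{\lambda=\lambda_k}+O(\ep).\label{interp}
\end{equation}

(a) Let the domains be $\{x^1>0\}$, $\{x^2>0\}$ and $\{0<x^2<\beta x^1\}$, with $\beta>0$. The 2-form in (\ref{cubic}) is a unit point mass at $-\ep(y_1^1,y_2^2)$. By Lemma \ref{lJ} and dominated convergence,
\[
\lim_{t\to0}C_t=c\,\nu\bigl\{0<y_3^2-y_2^2<\beta\,(y_3^1-y_1^1)\bigr\}.
\]
The probability on the right is strictly increasing in $\beta$. A rescaling of $x^1$ turns a change of $\beta$ into a change of the flat metric at a fixed connection. By (\ref{interp}), the two metrics give different values of $P(f)$ for all but at most twelve $\lambda$.

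(b) Let $\phi(s)=e^{-1/s}\sin(1/s)$ for $s>0$ and $\phi(s)=0$ otherwise. Let the domains be $\{x^2>0\}$, $\{x^2>\phi(x^1)\}$ and $\{x^2<\psi(x^1)\}$. Here $\psi$ belongs to the Fr\'echet space of smooth functions supported in $[0,1]$. The first two walls cross transversally at $x^1=1/(k\pi)$, with alternating signs.

At a fixed $t$, the quantity $C_t$ is the integral of $\chi_3$ against an integrable function, so it is continuous in $\psi$. Therefore the sets $\mathcal E_K=\{\psi:\sup_{t\le1}|C_t|\le K\}$ are closed.

Suppose that $\mathcal E_K$ has an interior point $\psi$. By density we may assume that $\psi$ vanishes near $0$. Choose $N$ crossings of the same sign in the region where $\psi=0$ and $f_1=1$. Let $b\ge0$ be a sum of bumps around them whose supports contain no other crossings. For small $\tau>0$ both $\psi\pm\tau b$ lie in $\mathcal E_K$.

The difference $C_t(\psi+\tau b)-C_t(\psi-\tau b)$ is given by (\ref{cubic}) with $\chi_3$ replaced by the characteristic function of $\{|x^2|<\tau b(x^1)\}$. Near the closure of this set $\phi$ is analytic. So we may replace $\chi_2$ by a tame function, with an error $O(t^\infty)$ coming from the Gaussian tails. Lemma \ref{lJ} then bounds the inner integral uniformly in $y$. For bounded $y$ and small $\ep$, each chosen crossing contributes its sign. Thus the difference tends to $\pm cN$, which is impossible if $|c|N>2K$.

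By the Baire theorem there is a $\psi$ for which $C_t$ is unbounded. By (\ref{interp}), $P_t(f)$ is then unbounded for all but at most twelve $\lambda$.
\end{proof}

\section{Discussion}\label{sec:disc}
Theorems \ref{mainT} and \ref{apsT} show that the chiral and parity anomalies are finite, and are related in the usual way, for every tame network of walls. Subanalyticity entered only through the three facts listed in section \ref{sec:jac}. Any other o-minimal expansion of the real field can therefore be used, including those that contain the exponential function. So contacts of infinite order are harmless in themselves. The divergence in Theorem \ref{sixT}(b) is caused by the infinite number of crossings.

We have not obtained a closed formula for the density on a junction when $n\ge6$, or when the Levi-Civita connection jumps. Theorem \ref{sixT}(a) shows that Chern-Weil forms alone cannot provide one. It would be interesting to identify the functions of the angles that occur.

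The proof needs a Lipschitz metric and a bounded connection, because then each vertex gains a power of $\sqrt t$. For conical metrics, vortices and monopoles all orders of the perturbation series contribute to the limit. We do not know whether the anomaly remains a finite measure when such defects occupy arbitrary subanalytic sets.

\end{document}
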